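# Asymptotic accuracy of Bogomolny's semiclassical quantization scheme in convex quantum billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the high-energy error of Bogomolny's quantization condition for every smooth billiard of positive curvature, with the whole boundary as surface of section. In units of the mean level spacing, the mean error converges to an explicit integral over chords. This integral is at least $3/32-1/(4\pi)=0.01417\ldots$, with equality only for the circle. The fluctuations of the error are bounded by classical time averages. We then remove the error: adding an explicit term $w/k$ to the action of each chord reduces the mean absolute error of the first $N$ levels to $O(N^{-\gamma})$, with $\gamma>0$. Nothing is assumed about the classical dynamics.

## I. Introduction

This paper gives a rigorous analysis of the levels produced by Bogomolny's transfer operator. Let $\Omega$ be a convex plane domain with area $\mathcal A$, perimeter $\mathcal L$ and $C^\infty$ boundary of curvature $\kappa>0$. Its exact levels $E_1\le E_2\le\dots$ are the values of $k^2$ for which

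$$\Delta\Psi+k^2\Psi=0,\qquad \Psi|_{\partial\Omega}=0$$

has a nonzero solution. Their mean spacing is $4\pi/\mathcal A$.

Bogomolny [1] approximated these levels by the zeros of $\det(I-T)$, where $T$ is built from single classical flights. The scheme has been tested on integrable, chaotic and mixed systems [2]. Hu, Li and Rouben [3] studied it numerically in the Limaçon and stadium billiards. They found errors of about one percent of the mean spacing, with no visible dependence on the classical regime.

The closest analytical work is that of Boasman [4]. He replaced the boundary integral kernel by its asymptotic form and argued that the resulting error is of the order of the mean spacing. The accuracy of periodic-orbit quantization was examined numerically and heuristically by Primack and Smilansky [5] and by Dahlqvist [6]. Corrections in $\hbar$ are known for individual periodic orbits [7], and exact quantum Poincaré maps can be built from auxiliary wave problems [8,9]. To our knowledge, no earlier work proves a limit law for the error of Bogomolny's levels, or proves that a kernel built from classical chord data has an error tending to zero in units of the spacing. We do both.

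Consider the chord from the boundary point $s'$ to the point $s$, both given in arclength. Let $\ell$ be its length, and let $\alpha',\alpha\in[0,\pi]$ be its angles with the oriented tangent at the two ends. Put

$$p=\cos\alpha,\qquad \sigma=\sin\alpha,\qquad \vartheta=\alpha-\alpha'.$$

A prime always denotes the value at the starting point. The chords form the closed annulus $0\le t=s-s'\le\mathcal L$, and "smooth" means smooth up to its edges. We identify a chord with its end point $(s,p)$. The billiard map preserves $ds\,dp=(\sigma\sigma'/\ell)\,ds\,ds'$, and $d\mu=\ell\,ds\,dp/(2\pi\mathcal A)$ is a probability measure.

For a smooth real function $v$ of the chord, let $T_v(k)$ be the integral operator on $L^2(\partial\Omega)$ with kernel

$$T_v(s,s')=-\Big(\frac{k}{2\pi i}\,\frac{\sigma\sigma'}{\ell}\Big)^{1/2}\exp\Big(ik\ell+\frac{iv}{k}\Big).\tag{1}$$

Bogomolny's operator is $T_0$. Our correction is

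$$w=\frac{3+(\cot\alpha+\cot\alpha')^2}{8\ell}-\kappa\, m(\alpha)-\kappa' m(\alpha')+\Theta-\Theta',\tag{2}$$

where

$$m(\alpha)=\frac{\cos^2\alpha+2-2\cos^3\frac\alpha2-2\sin^3\frac\alpha2}{8\sin^3\alpha},\qquad \Theta=\frac{1}{24\kappa}\frac{d\kappa}{ds}\frac{\cos\alpha}{\sin^2\alpha}.$$

The separate terms diverge for short chords, but $w$ is smooth (Sec. II A). By Birkhoff's theorem the ratio

$$Y_v=\lim\frac{2\sum (w-v)}{\sum\ell},$$

with sums over successive chords of an orbit, exists almost everywhere.

Let $\tilde E_j$ be the zeros of the Fredholm determinant $\det(I-T_v(\sqrt z))$ in the region $\operatorname{Re}z\ge E_*$, $|\operatorname{Im}z|\le(\operatorname{Re}z)^{1/2}$, with $E_*$ large. We count them with multiplicity and order them by real part. The finitely many missing labels are omitted from sums.

**Theorem 1.** *There is $\gamma>0$ such that, for every $\Omega$ and $v$ as above, the first label can be chosen so that*

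$$\frac1N\sum_{j\le N}|\operatorname{Im}\tilde E_j|=O(N^{-\gamma}),\tag{3}$$

$$\lim_{N\to\infty}\frac1N\sum_{j\le N}(\tilde E_j-E_j)=\frac1{\pi\mathcal A}\int(w-v)\,ds\,dp,\tag{4}$$

$$\limsup_{N\to\infty}\frac1N\sum_{j\le N}|\tilde E_j-E_j-\omega|\le\int|Y_v-\omega|\,d\mu\qquad\text{for all }\omega\in\mathbb R.\tag{5}$$

*For the corrected operator, $v=w$,*

$$\frac1N\sum_{j\le N}|\tilde E_j-E_j|=O(N^{-\gamma}).\tag{6}$$

Shifting the labels changes (4) by a whole number of spacings. The labelling in the theorem is therefore the only one for which the mean error is continuous in $v$ and vanishes at $v=w$.

**Theorem 2.** *For Bogomolny's operator $T_0$, the mean error (4) in units of the mean spacing is*

$$\mathcal C(\Omega)=\frac3{32}-\frac1{4\pi}+\frac1{32\pi^2}\iint\Big(\cot\alpha'-\cot\alpha-\frac\vartheta2\Big)\sin\vartheta\;\frac{ds\,ds'}{\ell^2}.\tag{7}$$

*The integral is nonnegative, and it vanishes only for the circle.*

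In Sec. II we evaluate the chord integral and compare $T_v$ with an exact boundary operator, including zero-length and grazing chords. In Sec. III we turn this comparison into estimates for the zeros and apply them to the Limaçon.

## II. The transfer operator and the exact kernel in coordinate space

### A. Chord geometry

We use the elementary formulas

$$\begin{gathered}\ell_s=p,\quad \ell_{s'}=-p',\quad \alpha_s=\kappa-\frac\sigma\ell,\quad \alpha_{s'}=-\frac{\sigma'}\ell,\quad \alpha'_s=\frac\sigma\ell,\quad \alpha'_{s'}=\frac{\sigma'}\ell-\kappa',\\ \partial_s\frac{\sigma'}\ell=\partial_{s'}\frac{\sigma}\ell=\frac{\sin\vartheta}{\ell^2}.\end{gathered}\tag{8}$$

*Smoothness of $w$.* Reversing the chord leaves $w$ unchanged, and $t^3w$ is smooth near $t=0$. So it suffices to show that $w$ is bounded as $t\to0$. Let $\kappa_0,\kappa_1,\kappa_2$ be the curvature and its first two derivatives at the midpoint of the arc. Then

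$$\alpha,\alpha'=\frac{\kappa_0t}2\pm\frac{\kappa_1t^2}{12}+\frac{\kappa_2t^3}{48}+O(t^4),\qquad \ell=t-\frac{\kappa_0^2t^3}{24}+O(t^5).$$

Up to bounded terms,

$$\frac{(\cot\alpha+\cot\alpha')^2}{8\ell}=\frac{(1/\alpha+1/\alpha')^2}{8t}-\frac1{4t},\qquad m(\alpha)=\frac1{8\alpha^3}+\frac1{32\alpha},$$

$$\frac{(1/\alpha+1/\alpha')^2}{8t}-\frac{\kappa}{8\alpha^3}-\frac{\kappa'}{8\alpha'^3}=\frac1t\Big(\frac{5\kappa_1^2}{18\kappa_0^4}-\frac{\kappa_2}{6\kappa_0^3}\Big)=\Theta'-\Theta .$$

The remaining coefficient of $1/t$ in (2) is $\frac38-\frac14-\frac18=0$, so $w$ is bounded.

*Proof of Theorem 2, given (4).* We must compute $(4\pi^2)^{-1}\int w\,ds\,dp$. Integrate over $\eta<t<\mathcal L-\eta$ and let $\eta\to0$.

By invariance of the measure, $\Theta-\Theta'$ contributes only the integral of $\Theta=O(\sigma^{-2})$ between the extreme angles of arriving and departing chords. The sines of these angles have ratio $1+O(\eta)$, so this contribution tends to zero.

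The terms of $m$ other than $\cos^2\alpha$ contribute $-\pi$ in total, because $\oint\kappa\,ds=2\pi$ and

$$\int_0^\pi\frac{1-\cos^3\frac\alpha2-\sin^3\frac\alpha2}{\sin^2\alpha}\,d\alpha=1 .$$

For the other terms, (8) gives

$$\Big[\frac{(\cot\alpha+\cot\alpha')^2}{\ell}-\frac{\kappa p^2}{\sigma^3}-\frac{\kappa'p'^2}{\sigma'^3}\Big]\frac{\sigma\sigma'}\ell=\frac{(\cot\alpha'-\cot\alpha-\vartheta)\sin\vartheta-2\sigma\sigma'}{\ell^2}+\partial_s\Phi_1-\partial_{s'}\Phi_2,$$

where

$$\Phi_1=\Big(\alpha-\frac\pi2\Big)\frac{\sigma'}\ell-\frac{\sin\vartheta}{\sigma\ell},\qquad \Phi_2=\Big(\alpha'-\frac\pi2\Big)\frac{\sigma}\ell+\frac{\sin\vartheta}{\sigma'\ell}.$$

The sum $\Phi_1+\Phi_2$ tends to $-\pi\kappa/2$ at $t=0$ and to $\pi\kappa/2$ at $t=\mathcal L$. The derivative terms therefore integrate to $2\pi^2$. With $\mathcal M=\iint\sigma\sigma'\ell^{-2}ds\,ds'$ we obtain

$$\int w\,ds\,dp=\frac{\mathcal M}8+\frac{\pi^2}4-\pi+\frac18\iint(\cot\alpha'-\cot\alpha-\vartheta)\sin\vartheta\,\frac{ds\,ds'}{\ell^2}.$$

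Here $\mathcal M$ is, up to a factor, the Möbius energy of O'Hara and Solanes [10], and the following expression for it is theirs. By (8), $\iint\vartheta_s\vartheta_{s'}=4\mathcal M-4\pi^2$ and $\vartheta_{ss'}=-2\ell^{-2}\sin\vartheta$. Integration by parts gives

$$\mathcal M=\pi^2+\frac12\iint\vartheta\sin\vartheta\,\frac{ds\,ds'}{\ell^2}.$$

This proves (7). The difference $\cot\alpha'-\cot\alpha$ has the sign of $\vartheta$ and modulus at least $|\vartheta|$. So the integral in (7) is nonnegative, and it vanishes only if $\vartheta\equiv0$. Since $\vartheta=\kappa_1t^2/6+O(t^4)$, this forces constant curvature. ∎

### B. Comparison with an exact operator

Let $n$ be a large integer and let $k$ be complex with $|k-n|\le11$. Fix a small $\delta>0$ and put

$$h=1/n,\qquad a=h^\delta,\qquad \tau=ha^{-4}.$$

We write $h^{b-}$ for $h^{b-C\delta}$, with $C$ an absolute constant. The subscripts 1 and 2 on norms and on $O$ refer to the trace and Hilbert–Schmidt norms. From now on $|t|$ is the distance from $s$ to $s'$ along the boundary, and $D=-i\partial_s$.

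$\operatorname{Op}$ is Weyl quantization on the boundary, with $p\mapsto hD$. All our symbols $b$ satisfy $\partial_s^i\partial_p^jb=O(a^{-C-2j})$, so the standard calculus applies [11, Ch. 4].

The single layer operator $S$ and the boundary integral operator $K$ have kernels

$$S=\tfrac i4H_0^{(1)}(k\ell),\qquad K=-\tfrac{ik}2\,\sigma H_1^{(1)}(k\ell).$$

We compare $T_v$ with $K_*=K+\frac38\kappa S$. For $\ell\ge h$, the Hankel asymptotics give the differentiable expansion

$$K_*(s,s')=T_0(s,s')\,q\,\big(1+ihr_1+O(h^2/\ell^2)\big),\qquad q=\Big(\frac\sigma{\sigma'}\Big)^{1/2},\quad r_1=\frac3{8\ell}-\frac{3\kappa}{16\sigma}.\tag{9}$$

The multiple of $S$ is chosen to make $r_1$ smooth.

By Marvizi and Melrose [12], there is a smooth positive $g(s,p)$ such that $\zeta=(1-p^2)/g^4$ satisfies $\zeta-\zeta'=O(|t|^\infty)$. Extend $g$ positively, with $g=1$ for $|p|\ge2$. Let $\chi$ be a cutoff function of $\zeta/a^2$, with smooth square root, equal to 0 for $\zeta\le a^2/2$ and to 1 for $\zeta\ge a^2$.

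Write $u_1\sim u_2$ if $u_1-u_2=\Gamma-\Gamma'$ with $\sigma^3\Gamma$ smooth in $(s,\alpha)$.

**Lemma 1.** *Let $\omega\in\mathbb R$, and let $u$ be smooth and real with $u\sim w-v-\omega\ell/2$. Up to invertible holomorphic factors on the left and right, $I-T_v(\sqrt{k^2+\omega})$ equals $I-K_*+V$, where*

$$V=ih\operatorname{Op}(\chi u)+O_2(h^{1/2}a).$$

*Proof.* Put $\hat v=v+\omega\ell/2$. Up to $O_2(h^{3/2})$, the operator $T_v(\sqrt{k^2+\omega})$ equals the operator $T$ with kernel $T_0\,(1+ih\hat v)$.

At leading order, $K$ and $T_0$ are conjugate by $(1-p^2)^{1/4}$ (see [4,9]). This symbol is singular at grazing, and we regularize it. Let $c_0(x)>0$ be smooth, equal to 1 for $x\le2$ and to $x^{1/4}$ for $x\ge4$. Put

$$c=g\,c_0(\zeta/a^2),\qquad Q=\operatorname{Op}(c).$$

Then $\|Q\|\lesssim a^{-1/2}$ and $\|Q^{-1}\|\lesssim1$, and the kernel of $Q$ is $O(h^\infty)$ for $|t|\ge\tau/2$. For $|p|<1$ we have $c=\sigma^{1/2}e^{\psi}$, where $\psi$ is a function of $\zeta$ that is constant for $\zeta\ge4a^2$. Hence $\psi-\psi'=O(h^\infty)$ with all derivatives, and $c=qc'+O(h^\infty)$. We now compute the kernel of $QT-K_*Q$.

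*Step 1: chords with $|t|\le\tau$.* We may cut off $T$ and $K_*$ smoothly at $|t|\le4\tau$. Up to $O_2(h^{3/2-})$, each is then $\kappa(s)$ times a convolution with a function of $t/h$.

Their commutators with $Q$ are $O_2(h^{3/2-})$. Indeed, the cut-off kernels are $O_2(h^{1/2-})$, we have $\|[Q,\kappa]\|\lesssim h^{1-}$, and the commutator of $Q$ with translation by $t$ is $O_2(|t|h^{-1/2-})$.

The difference of the two leading kernels is $\kappa(s)F(|t|/h)$, where

$$F(x)=-\frac{x^{1/2}e^{ix}}{2(2\pi i)^{1/2}}+\frac{ix}4H_1^{(1)}(x)-\frac{3i}{32}H_0^{(1)}(x).$$

The terms of order $x^{1/2}$ and $x^{-1/2}$ cancel, so $F(x)=O(x^{-3/2})$ at infinity. Write $i\,d(p)$ for the Fourier transform of $F(|x|)$. It is bounded and square integrable. For $|p|<1$,

$$\int_0^\infty H_0^{(1)}(x)\cos px\,dx=\sigma^{-1},\qquad \int_0^\infty xH_1^{(1)}(x)\cos px\,dx=\sigma^{-3},$$

in the Abel sense. Together with the Gamma integral for the first term of $F$, these give

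$$d(p)=\frac{1-\cos^3\frac\alpha2-\sin^3\frac\alpha2}{2\sigma^3}-\frac3{16\sigma}\qquad(|p|<1).\tag{10}$$

The part $|t|\ge\tau/2$ of $F(|t|/h)$ is $O_2(h^{1/2}a^4)$. So the region $|t|\le\tau$ contributes

$$ih\,\kappa\,d(hD)\,Q+O_2(h^{1/2}a).$$

*Step 2: chords with $|t|\ge\tau$.* We use the expansion

$$\operatorname{Op}(c)\big(Ae^{i\ell/h}\big)=e^{i\ell/h}\big[cA-ih\big(c_pA_s+\tfrac12A\,\partial_sc_p\big)+\dots\big]$$

and its transpose. Here $c$ is evaluated at $(s,\ell_s)$, and $\partial_s$ is the total derivative at fixed $s'$. The expansion is asymptotic to all orders, because $h/(a^2|t|)\le a^2$.

Take $A=(\sigma\sigma'/\ell)^{1/2}e^{i(k-n)\ell}$. By (9), the kernel of $QT-K_*Q$ is $T_0\,[-ihc\,(r-\hat v)+\mathcal R]$, with

$$r=r_1+\frac{c_p\,\partial_s\log A+\frac12\partial_sc_p}{c}+\frac{c_p'\,\partial_{s'}\log(qA)+\frac12\partial_{s'}c_p'}{c'}.\tag{11}$$

Where $\zeta\ge a^2/2$, the remainder is $\mathcal R=O(h^{2-})$.

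Where $\zeta\le a^2$, we have $c=g$ near both ends, so $\mathcal R=O(h^2/t^2)$. In this region $r$ is bounded. The only singular terms in (11) come from the part $\frac12\log|t|$ of $\log A$, and they cancel because $g_p/g-g_p'/g'=O(|t|)$. Since

$$\int_\tau^{Ca}h^{-1}t\,(h+h^2/t^2)^2\,dt\lesssim ha^2,$$

the whole region $|t|\ge\tau$ contributes the kernel $-ih\,\chi\,(r-\hat v)\,c\,T_0$, up to $O_2(h^{1/2}a)$.

*Step 3: evaluation of $r$ on the support of $\chi$.* The factor $e^{i(k-n)\ell}$ contributes $i(k-n)(pc_p/c-p'c_p'/c')$. With $b=\log c$, the rest of $r-r_1$ is, up to $O(h^\infty)$,

$$\tfrac12\operatorname{div}(b_p\partial_s+b_p'\partial_{s'})+\tfrac12b_p\,\partial_sb-\tfrac12b_p'\,\partial_{s'}b'+b_p'\,\partial_{s'}b .$$

The divergence is taken with respect to the invariant measure.

Insert $b=\frac12\log\sigma+\psi$. Since $\psi=\psi'+O(h^\infty)$, the Hamiltonian vector field of $\psi$ is $\mathcal H=\psi_p\partial_s+\psi_p'\partial_{s'}+O(h^\infty)$. It has zero divergence and annihilates $\psi$. The terms containing $\psi$ therefore reduce to the cross terms, which add up to

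$$\tfrac14\big[\mathcal H\log\sigma-(\mathcal H\log\sigma)'\big].$$

There remains the value $r_0$ of (11) for $c=\sigma^{1/2}$ and $k=n$. By (8), its two fractions are

$$\frac\kappa{4\sigma}+\frac{\kappa p^2}{8\sigma^3}+\frac{\cot^2\alpha-2\cot\alpha\cot\alpha'-2}{8\ell}$$

and

$$-\frac{\kappa'}{4\sigma'}-\frac{3\kappa'p'^2}{8\sigma'^3}+\frac{\cot^2\alpha'+4\cot\alpha\cot\alpha'+2}{8\ell}.$$

With (9) and (10), this gives $r_0-\kappa d\sim w$.

Thus $r-\hat v=u+\kappa d+\Gamma-\Gamma'+O(h^\infty)$, where $\chi\Gamma$ is a symbol of our class, affine in $k$. Since $\chi-\chi'=O(h^\infty)$,

$$\chi\,(r-\hat v)=b_1+b_2'+O(h^\infty),\qquad b_1=\chi(u+\kappa d+\Gamma),\quad b_2=-\chi\Gamma .$$

*Step 4: factorization.* By the leading term of the expansion in Step 2, $(b_1+b_2')\,c\,T_0$ is the kernel of $(\operatorname{Op}(b_1)K_*+K_*\operatorname{Op}(b_2))Q$, up to $O_2(h^{1/2-})$. Hence

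$$I-QTQ^{-1}=I-K_*+ih\big[\operatorname{Op}(b_1)K_*+K_*\operatorname{Op}(b_2)-\kappa\,d(hD)\big]+O_2(h^{1/2}a).$$

Let $P$ project on the Fourier modes with $|p|\ge1$. Only $O(a^2/h)$ modes satisfy $0<1-p^2\lesssim a^2$, so

$$\kappa\,d(hD)=\operatorname{Op}(\chi\kappa d)+\kappa\,d(hD)P+O_2(h^{-1/2}a).$$

Also $PK_*=O_2(h^{-1/2}a)$. The part $|t|\lesssim a$ of $K_*$ has this size, and the rest is negligible by nonstationary phase. Using $\|K_*\|_2\lesssim h^{-1/2}$ for the cross terms, we obtain

$$I-QTQ^{-1}=\big(I-ih\operatorname{Op}(b_1)-ih\kappa\,d(hD)P\big)(I-K_*)\big(I-ih\operatorname{Op}(b_2)\big)+ih\operatorname{Op}(\chi u)+O_2(h^{1/2}a).$$

The two outer factors are $I+O(h^{1-})$ in norm. Dividing by them proves the lemma. ∎

### C. The exterior problem

Let $\Lambda(k)$ be the outgoing exterior Dirichlet-to-Neumann map, with the normal pointing out of $\Omega$, and let $J=(1+h^2D^2)^{1/2}$. We use two known results.

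- For real $k$ comparable to $n$, $\|J\Lambda^{-1}\|\lesssim h^{2/3}$ (Baskin, Spence and Wunsch [13, Theorem 1.5]).
- In every strip $|\operatorname{Im}k|\le L$, the cut-off exterior Dirichlet and Neumann resolvents are holomorphic and $O(1/|k|)$ for large $\operatorname{Re}k$ [14]. By elliptic regularity, $\Lambda:H^1\to L^2$ and its inverse are then holomorphic and $O(|k|^{M_0})$, with $M_0$ independent of $L$.

Let $\Pi$ project on the Fourier modes with $1-p^2\ge a^3$.

**Lemma 2.** *For every $\varepsilon>0$ and $|k-n|\le11$,*

$$\|J\Lambda^{-1}\|\lesssim h^{2/3-\varepsilon},\qquad \|\Lambda^{-1}\|_2\lesssim h^{1/2-\varepsilon},\qquad \big\|\big(\Lambda^{-1}+ih\,\sigma(hD)^{-1}\big)\Pi\big\|_2\lesssim h .$$

*Proof.* First let $k$ be real with $|k-n|\le L$. Take polar coordinates $(\varrho,\theta)$ at a boundary point $x$, with $\theta$ measured from the outward normal. Put $\theta_0=h^{1/3-\varepsilon/2}$, with $\varepsilon$ small. Let $\Xi(\theta)$ be a cutoff equal to 1 for $|\theta|\le\frac\pi2+\theta_0$ and to 0 for $|\theta|\ge\frac\pi2+2\theta_0$. Exterior points where $\Xi\neq1$ have $\varrho\gtrsim\theta_0$.

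Take the Hankel series with the squared order replaced by $-\partial_\theta^2$:

$$\frac i4\Big(\frac2{\pi k\varrho}\Big)^{1/2}e^{i(k\varrho-\pi/4)}\sum_{j<M}\frac1{j!}\Big(\frac i{2k\varrho}\Big)^j\prod_{l=1}^j\big(-\partial_\theta^2-(l-\tfrac12)^2\big)\,\Xi .$$

Define $\mathcal G_x$ as $\frac i4H_0^{(1)}(k\varrho)\,\Xi$ plus those terms of this sum that contain a derivative of $\Xi$. It is outgoing, and near $x$ in the exterior it is the free Green function. Elsewhere in the exterior, $(\Delta+k^2)\mathcal G_x$ is supported where $\Xi$ varies, and is

$$O\big((k\varrho)^{-1/2}(\varrho\theta_0)^{-2}(k\varrho\theta_0^2)^{1-M}\big).$$

Since $k\theta_0^3\gtrsim h^{-3\varepsilon/2}$, its $L^1$ norm is smaller than any prescribed power of $h$ once $M$ is large.

By the representation formula, an outgoing solution is bounded pointwise by a fixed power of $k$ times the $L^2$ norm of its Neumann data. Green's formula with $\mathcal G_x$ therefore gives

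$$\Lambda^{-1}=-2S_{\mathcal G}+2D_{\mathcal G}\Lambda^{-1}+O_2(h^2),\tag{12}$$

where $S_{\mathcal G}$ and $D_{\mathcal G}$ have as kernels the boundary values of $\mathcal G_x$ and of its normal derivative.

These kernels are supported in $\ell\lesssim\theta_0$. They are $O(|H_0^{(1)}(k\ell)|)$ and $O(1+(k\ell)^{1/2})$ respectively. Thus $\|S_{\mathcal G}\|_2^2\lesssim h\log n$ and $\|D_{\mathcal G}\|_2\lesssim h^{-1/2}\theta_0$, and (12) gives $\|\Lambda^{-1}\|_2\lesssim h^{1/2-\varepsilon/2}$.

Now multiply (12) on the left by $\Pi$. On the support of the kernels, $|\ell_s|=1-O(\theta_0^2)$. The parts $|t|\gtrsim\tau$ are then negligible, since each integration by parts gains $h/(a^3|t|)\lesssim a$.

The remaining part of $D_{\mathcal G}$ is $O_2(h^{1/2-})$. By the first Hankel integral in Step 1, the remaining part of $\Pi S_{\mathcal G}$ is $\frac{ih}2\sigma(hD)^{-1}\Pi+O_2(h^{3/2-})$. Hence

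$$\Pi\big(\Lambda^{-1}+ih\,\sigma(hD)^{-1}\big)=O_2(h^{7/6-}).$$

Since $\Lambda$ equals its transpose, $\Pi$ may be moved to the right.

Finally, apply the two-constants theorem in the upper and lower halves of the disc $|k-n|\le L$. On $|k-n|\le11$ the three real bounds lose a factor $h^{-O(M_0/L)}$. Taking $L$ large proves the lemma. ∎

## III. Asymptotic calculation of the eigenenergies

### A. Reduction to a matrix

Let $\phi_j$ be the normal derivatives of orthonormal Dirichlet eigenfunctions, and let $N(E)$ count the levels up to $E$. Barnett and Hassell [15, Theorem 1.3] proved that

$$\Big\|\sum_{|\sqrt{E_j}-l|\le1}\phi_j\langle\phi_j,\cdot\rangle\Big\|\lesssim l^2\qquad(l\ge1).\tag{13}$$

For fixed $b\in C_c^\infty(\{|p|<1\})$ and any dynamics, the local Weyl law of Hassell and Zelditch [16, Lemma 1.2] states that

$$\frac1{N(E)}\sum_{E_j\le E}\frac{\langle\phi_j,\operatorname{Op}(b)\phi_j\rangle}{E_j}\longrightarrow\frac2{\pi\mathcal A}\int b\,\sigma\,ds\,dp,\tag{14}$$

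where the $j$th term is quantized with $h=E_j^{-1/2}$.

Let $z=k^2$ with $|z-n^2|\le20n$. Let $H$ be the diagonal matrix of the levels with $|E_j-n^2|\le30n$, and let $U$ map the corresponding basis vectors to the $\phi_j$. By (13), $\|U\|\lesssim n$.

Take $u$ as in Lemma 1 and write $u=f_+^2-f_-^2$, with $f_\pm$ smooth and real. Define

$$G_\pm=\operatorname{Op}(\chi^{1/2}\sigma^{-1/2}f_\pm),\qquad M_\pm=\tfrac12h^2\,U^*G_\pm^2U\ge0,\qquad M=M_+-M_- .$$

Since $1/\sigma$ is integrable in $p$, we have $\operatorname{tr}M_\pm\lesssim n$. Also $\|M_\pm\|_2\lesssim h^{-1/2-}$.

**Lemma 3.** *In $|z-n^2|\le20n$, the zeros of $\det(I-T_v(\sqrt{z+\omega}))$ coincide, with multiplicity, with those of $\det(z-H-M-B(z))$. Here $B$ is holomorphic and $\|B(z)\|_1\lesssim n^{1-\delta/2}$.*

*Proof.* Let $\Lambda_{\rm in}(z)$ be the interior Dirichlet-to-Neumann map. The jump relations give

$$S^{-1}=\Lambda_{\rm in}-\Lambda,\qquad I-K_*=-(2\Lambda+\tfrac38\kappa)S .$$

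By Lemmas 1 and 2, our operator equals $S+X$ up to invertible holomorphic factors, where

$$X=-\tfrac12\big(I+\tfrac3{16}\Lambda^{-1}\kappa\big)^{-1}\Lambda^{-1}V .$$

Take $\varepsilon=\delta/2$. Since $\|V\|_2\lesssim h^{1/2}$,

$$\|JX\|\lesssim h^{7/6-\varepsilon},\qquad\|X\|_1\lesssim h^{1-\varepsilon},\qquad \|\Lambda X\|\lesssim h^{1/2}.$$

The remainder in $V$ contributes at most $C\|\Lambda^{-1}\|_2\,h^{1/2}a$ to $X$ in trace norm. For the main term we use $\operatorname{Op}(\chi u)=\Pi\operatorname{Op}(\chi u)+O_1(h^\infty)$, the third bound of Lemma 2, and the symbol calculus. The result is

$$X=-\tfrac12h^2(G_+^2-G_-^2)+O_1(h^{1+\delta/2}).\tag{15}$$

Next, expansion in eigenfunctions gives

$$\Lambda_{\rm in}(z)=\Lambda_{\rm in}(-n^2)+\sum_j\Big(\frac1{z-E_j}+\frac1{n^2+E_j}\Big)\phi_j\langle\phi_j,\cdot\rangle .$$

Ellipticity gives $\|\Lambda_{\rm in}(-n^2)J^{-1}\|\lesssim n$. Summing (13) over $l$ shows that the series equals $U(z-H)^{-1}U^*$ plus a holomorphic operator of norm $O(n\log n)$. Hence

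$$S^{-1}=U(z-H)^{-1}U^*+Z,\qquad \|ZX\|\lesssim h^{1/7},$$

with $Z$ holomorphic. The operator $\tilde X=X(I+ZX)^{-1}$ therefore also satisfies (15), and

$$S+X=S\,\big(I+U(z-H)^{-1}U^*\tilde X\big)(I+ZX).$$

The middle factor has determinant $\det(z-H+U^*\tilde XU)/\det(z-H)$. The poles of $S^{-1}$ are simple, and the rank of each residue is the multiplicity of the level. So $S$ has the same zeros and multiplicities as $\det(z-H)$. Multiplicities add under products [17]. The lemma follows with $B=-U^*\tilde XU-M$. ∎

### B. Stability of the zeros

The matrix $B$ depends on $z$ and is not Hermitian, and the levels may cluster. The next lemma needs no information about gaps.

**Lemma 4.** *Let $R$ be large and let $\mathsf H$ be a Hermitian matrix of size at most $R^3$, with eigenvalues $\lambda_j$. Let $B(z)$ be holomorphic for $|z|\le20R$, with $\|B\|_1\le\beta$, where $1\le\beta\le R/\log^2R$. Let $z_i$ be the zeros of $\det(z-\mathsf H-B(z))$ with $|\operatorname{Re}z|,|\operatorname{Im}z|\le4R$. Then for some integer $\nu$,*

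$$\sum_i|\operatorname{Im}z_i|+\int_{-4R}^{4R}\big|\#\{\operatorname{Re}z_i\le x\}-\#\{\lambda_j\le x\}-\nu\big|\,dx\lesssim\beta\log^2R .$$

*Proof.* Write $B=\sum_lB_l\,(z/20R)^l$ and put $A=\sum_l2^{-l}(|B_l|+|B_l^*|)$. Then $\operatorname{tr}A\le4\beta$. For $|z|\le10R$, Cauchy–Schwarz gives $B=A^{1/2}\hat BA^{1/2}$ with $\|\hat B(z)\|\le1$. Consider

$$f(z)=\frac{\det(z-\mathsf H-B)}{\det(z-\mathsf H)}=\det\big(I-\hat BA^{1/2}(z-\mathsf H)^{-1}A^{1/2}\big).$$

The matrix subtracted from $I$ has trace norm at most

$$W(z)=\sum_j\frac{A_{jj}}{|z-\lambda_j|},$$

with $A_{jj}$ taken in the eigenbasis of $\mathsf H$. Thus $\log|f|\le W$. Where $W\le\frac12$, there is a continuous branch with $|\log f|\le2W$.

Put $y_0=R^{-4}$ and $\theta=C\beta R^{-1}\log R$, which is small. Average $W$ over the real points at distance at least $y_0$ from all $\lambda_j$. This yields $x_\pm\in\pm[6R,7R]$ with $W(x_\pm)\le\theta$. Hence $|\log f|\le2\theta$ on the boundary of the rectangle $[x_-,x_+]\times[-7R,7R]$, and the two determinants have equally many zeros inside it. For the rest of the proof, $z_i$ and $\lambda_j$ run over this rectangle.

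For $y_0\le y\le7R$, Littlewood's formula gives

$$\int_{x_-}^{x_+}\log|f(x+iy)|\,dx=2\pi\sum_i(\operatorname{Im}z_i-y)_++O(\theta R).$$

The positive part of the integrand has integral at most $\int W\,dx\lesssim\theta R$. The same argument applies below the real axis. Therefore

$$\sum_i|\operatorname{Im}z_i|\lesssim\theta R,\qquad\int_{x_-}^{x_+}\big|\log|f(x+iy)|\big|\,dx\lesssim\theta R\quad(y_0\le|y|\le7R).$$

For a subharmonic function, the $L^1$ norm of the gradient on a disc of radius $\varrho$ is at most $C/\varrho$ times the $L^1$ norm of the function on the doubled disc. Apply this to $\log|f|$. Each dyadic layer of $2y_0\le|y|\le R$, $|x|\le4R$, then contributes $O(\theta R)$ to $\iint|\partial_zf/f|$.

In the strip $|y|\le2y_0$, Cauchy's formula on the rectangle gives

$$\frac{\partial_zf}f=\sum_i\frac1{z-z_i}-\sum_j\frac1{z-\lambda_j}+O(\theta/R),$$

so this strip contributes $O(1)$. Altogether,

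$$\int_{-4R}^{4R}\int_{-R}^R|\partial_zf/f|\,dy\,dx\lesssim\theta R\log R .$$

Finally, apply the argument principle to the part of the rectangle to the left of $x$. Since $W\le\theta$ for $|y|\ge R$, the two counting functions differ by at most $\int_{-R}^R|\partial_zf/f|\,dy+O(\theta)$. Integrating in $x$ completes the proof. ∎

### C. Proof of Theorem 1

As in [5], we compare staircases. Let $\tilde N(x)$ be the largest label with $\operatorname{Re}\tilde E_j\le x$, and put

$$\mathcal N(x)=N(x)-\tilde N(x+\omega).$$

Let $\xi_n$ be the counting function of $H$ minus that of $H+M$. Define $\xi_n^\pm$ in the same way from $H\pm M_\pm$. By min–max,

$$\xi_n^-\le\xi_n\le\xi_n^+,\qquad \xi_n^-\le0\le\xi_n^+,\qquad\int|\xi_n^\pm|\,dx=\operatorname{tr}M_\pm\lesssim n .$$

Apply Lemma 3, and then Lemma 4 with $R=n$ and the origin moved to $n^2$. This gives integers $\nu_n$ such that

$$\int_{|x-n^2|\le3n}|\mathcal N-\xi_n-\nu_n|\,dx\lesssim n^{1-\delta/3}.\tag{16}$$

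The same bound holds for the sum of $|\operatorname{Im}\tilde E_j|$ over this window.

*The offset does not depend on the window.* Let $\rho$ be a smooth function on the window with $|d\rho/dx|\lesssim1/n$. Taylor's formula for the trace of a primitive of $\rho$ gives

$$\int\rho\,\xi_n\,dx=\operatorname{tr}\big(\rho(H)M\big)+O\big(n^{-1}\|M\|_2^2\big)=\operatorname{tr}\big(\rho(H)M\big)+O(h^{0-}),\tag{17}$$

and likewise for $\xi_n^\pm$.

Choose $\rho$ supported in $[n^2,(n+1)^2]$, with integral comparable to $n$. Replacing $n$ by $n+1$ changes $h^2G_\pm^2$ by $O_1(h^{2-})$, so it changes the trace in (17) by $O(h^{0-})$. Then (16) gives $\nu_{n+1}-\nu_n=o(1)$. Hence $\nu_n=\nu$ for all large $n$.

It follows that $\int|\mathcal N|\,dx=O(n)$ on each window. By monotonicity, $\tilde N(x)/N(x)\to1$, and so $\operatorname{Re}\tilde E_j/E_j\to1$. Summing the bound on imaginary parts proves (3), with $\gamma=\delta/6$.

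*The mean error.* We obtain the mean shift from the local Weyl law, as Rudnick, Wigman and Yesha [18] did for Robin eigenvalues. Let $\rho_n(x)=\rho_0(\sqrt x-n)$ be a nonnegative smooth partition of unity, with $\rho_0$ supported in $(-1,1)$. Then

$$\frac1E\sum_{n\le\sqrt E}\operatorname{tr}\big(\rho_n(H)M_\pm\big)\longrightarrow\frac1{4\pi^2}\int f_\pm^2\,ds\,dp .\tag{18}$$

To see this, split $G_\pm^2$ by a quadratic partition of unity into parts with $\sigma\ge\eta$ and $\sigma\le2\eta$. Formula (14) applies to the first part. By (13) and the integrability of $1/\sigma$, the second contributes $O(\eta n)$ per window. Now let $\eta\to0$.

We have $\int u\,ds\,dp=\int(w-v)\,ds\,dp-\pi\mathcal A\omega$. So (16)–(18) give

$$\frac1E\int^E\mathcal N\,dx\longrightarrow\nu+\frac1{4\pi^2}\int(w-v)\,ds\,dp-\frac{\mathcal A\omega}{4\pi}.\tag{19}$$

The left side does not involve $u$ or $f_\pm$. By Weyl's law for $\tilde N$, its limit depends on $\omega$ exactly through $-\mathcal A\omega/4\pi$. Thus $\nu$ is independent of $u$, $f_\pm$ and $\omega$. We choose the first label so that $\nu=0$.

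The area between two staircases can be measured horizontally or vertically. Hence

$$\sum_{E_j\le E}(\operatorname{Re}\tilde E_j-\omega-E_j)=\int^E\mathcal N\,dx+o(E),$$

and the same holds with absolute values on both sides. The end effect is $o(E)$ because it involves only $o(\sqrt E)$ windows. With (3) and (19), this proves (4).

*The fluctuations.* Use $|\xi_n|\le\xi_n^+-\xi_n^-$ in (16), and then (17) and (18). This gives

$$\limsup_{N\to\infty}\frac1N\sum_{j\le N}|\tilde E_j-E_j-\omega|\le\frac1{\pi\mathcal A}\int(f_+^2+f_-^2)\,ds\,dp .$$

Take $f_\pm^2=\frac12(\sqrt{u^2+\eta^2}\pm u)$ and let $\eta\to0$. The integral becomes $\int|u|\,ds\,dp$.

For $u$ we may take the average of $w-v-\omega\ell/2$ over any fixed number of successive chords. As this number grows, $u$ converges in $L^1$ to $\frac12\bar\ell\,(Y_v-\omega)$, where $\bar\ell$ is the orbit average of $\ell$. Since $Y_v$ is invariant, $\bar\ell$ may be replaced by $\ell$ in the integral. This proves (5).

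*The corrected operator.* For $v=w$ take $\omega=0$ and $u=f_\pm=0$, so that $\xi_n=0$. By (16),

$$\sum_{j\le N}|\operatorname{Re}\tilde E_j-E_j|\le\int^{2E_N}|\mathcal N|\,dx+O(1)\lesssim N^{1-\delta/6}.$$

With (3), this proves (6). ∎

### D. The circle and the Limaçon

For the unit circle, (2) reduces to

$$w=\frac{3\sqrt{1+\sigma}+5}{16\,(1+\sqrt{1+\sigma})^3},\qquad Y_0=\frac w\sigma .$$

Here $w$ is strictly positive, and it stays so under small smooth deformations. Whenever $w\ge0$, the limit (4) equals the bound (5) at $v=0$, $\omega=0$. For nearly circular billiards, therefore, the mean *absolute* error of Bogomolny's levels also converges to $\mathcal C(\Omega)$ spacings.

The Limaçon is the image of $|z|=1$ under $z+\lambda z^2$, and it has positive curvature for $0\le\lambda<\frac14$. For the chord between the images of $z'$ and $z$,

$$\vartheta=\arg\Big(1-\frac{\lambda^2(z-z')^2}{(1+\lambda(z+z'))^2}\Big).$$

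Write $z,z'=e^{i(\varphi\pm t/2)}$. To leading order the integrand of (7) is $4\lambda^4\sin^22\varphi\,(1-\frac12\sin^2\frac t2)$. Since $\mathcal C$ is even in $\lambda$,

$$\mathcal C=\frac3{32}-\frac1{4\pi}+\frac3{16}\lambda^4+O(\lambda^6).$$

The mean error thus changes only at fourth order in the deformation, which is consistent with the insensitivity to $\lambda$ reported in [3]. The errors there are measured in the spacing of one parity class, which is twice ours. In that unit our constant is $0.0071\approx10^{-2.15}$, while the reported mean of the logarithm is about $-2.1$. This comparison is only indicative, since those data come from low levels and finite matrices.

## IV. Conclusion and discussion

For smooth billiards of positive curvature, the percent-level error seen by Hu, Li and Rouben has an exact asymptotic counterpart. Bogomolny's levels lie above the true ones by $\mathcal C(\Omega)$ spacings on average, and the circle is the unique minimizer of this bias. The mean depends only on chord geometry. The dynamics enters through the bound (5) on the fluctuations.

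The error can be removed without using longer orbits. With the action $k\ell+w/k$, it follows from (6) that all but $O(N^{1-\gamma/2})$ of the first $N$ levels are accurate to $N^{-\gamma/2}$, whether the states are regular, chaotic or mixed.

The estimates are averages over levels, and we have not optimized $\gamma$. They concern the integral operator, so a finite matrix adds its own discretization error. The treatment of grazing chords uses smoothness and positive curvature, and it does not cover the stadium or the Limaçon with $\lambda\ge\frac14$.

## References

[1] E. B. Bogomolny, Nonlinearity **5**, 805 (1992).

[2] B. Lauritzen, Chaos **2**, 409 (1992); T. Szeredi, J. H. Lefebvre and D. A. Goodings, Nonlinearity **7**, 1463 (1994); M. R. Haggerty, Phys. Rev. E **52**, 389 (1995).

[3] B. Hu, B. Li and D. C. Rouben, *Numerical accuracy of Bogomolny's semiclassical quantization scheme in quantum billiards*, arXiv:chao-dyn/9906013.

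[4] P. A. Boasman, Nonlinearity **7**, 485 (1994).

[5] H. Primack and U. Smilansky, *On the accuracy of the semiclassical trace formula*, arXiv:chao-dyn/9801025.

[6] P. Dahlqvist, *Error of semiclassical eigenvalues in the semiclassical limit*, arXiv:chao-dyn/9812017.

[7] P. Gaspard and D. Alonso, Phys. Rev. A **47**, R3468 (1993); G. Vattay and P. E. Rosenqvist, Phys. Rev. Lett. **76**, 335 (1996).

[8] T. Prosen, Physica D **91**, 244 (1996).

[9] S. C. Creagh, H. Ben Hamdin and G. Tanner, *In-out decomposition of boundary integral equations*, arXiv:1307.3885.

[10] J. O'Hara and G. Solanes, *Möbius invariant energies and average linking with circles*, arXiv:1010.3764.

[11] M. Zworski, *Semiclassical Analysis* (AMS, 2012).

[12] S. Marvizi and R. Melrose, J. Differential Geom. **17**, 475 (1982).

[13] D. Baskin, E. A. Spence and J. Wunsch, SIAM J. Math. Anal. **48**, 229 (2016); arXiv:1504.01037.

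[14] B. R. Vainberg, Russian Math. Surveys **30**(2), 1 (1975); S. Dyatlov and M. Zworski, *Mathematical Theory of Scattering Resonances* (AMS, 2019), Sec. 4.6.

[15] A. H. Barnett and A. Hassell, SIAM J. Numer. Anal. **49**, 1046 (2011); arXiv:1006.3592.

[16] A. Hassell and S. Zelditch, Commun. Math. Phys. **248**, 119 (2004); arXiv:math/0211140.

[17] I. C. Gohberg and E. I. Sigal, Math. USSR Sbornik **13**, 603 (1971).

[18] Z. Rudnick, I. Wigman and N. Yesha, *Differences between Robin and Neumann eigenvalues*, arXiv:2008.07400.
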